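\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pn}{\mathcal{P}(\N)}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Sumsets modulo Erd\H{o}s--Ulam ideals]{Sumsets modulo Erd\H{o}s--Ulam ideals: a short proof of the category theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be the Erd\H{o}s--Ulam ideal of a nonincreasing sequence of positive weights, for instance the ideal of sets of asymptotic density zero. Bienvenu and Leonetti recently proved that the sets of nonnegative integers which agree modulo $\I$ with a nontrivial sumset form a meager family. We give a short, self-contained proof of their theorem. It rests on the following fact: if $B$ and $C$ each have two elements below $q$, and $B+C$ approximates a set of multiples of $q$, then both $B$ and $C$ are about as sparse as the error of the approximation.
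\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

\subsection{Sumsets and ideals}
Let $\N$ be the set of nonnegative integers. A \emph{nontrivial sumset} is a set of the form $B+C:=\{b+c: b\in B,\ c\in C\}$, where $B,C\subseteq\N$ have at least two elements each. By a theorem of Wirsing \cite{Wirsing}, a subset of $\N$ chosen by fair coin tosses almost surely differs from each nontrivial sumset in infinitely many places.

Larger perturbations are conveniently described by an \emph{ideal} $\I\subseteq\Pn$, i.e., a nonempty family closed under subsets and finite unions. As in \cite[Definition 1.3]{Leonetti}, the members of
$$
\Sigma(\I):=\{A\subseteq\N: A\sd S\notin\I \text{ for every nontrivial sumset } S\}
$$
are called \emph{$\I$-irreducible}. Throughout, we write
$$
A[n]:=A\cap[0,n).
$$
The basic examples of ideals are $\cZ_\alpha:=\{A\subseteq \N: |A[n]|=o(n^\alpha)\}$, for $\alpha\in(0,1]$, and in particular the density zero ideal $\cZ:=\cZ_1$.

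\subsection{Topological framework}
We give $\Pn$ the compact metrizable topology of $\{0,1\}^{\N}$, so that a basic open set is obtained by prescribing $A[n]$ for some $n$. A family is \emph{meager} if countably many closed sets with empty interior cover it, and \emph{comeager} if it is the complement of a meager family.

Two elementary facts will be used. First, the finite modifications of any given set are dense in $\Pn$. Second, for all $B,C,D\subseteq\N$ and $n\in\N$,
\begin{equation}\label{eq:local}
\big((B+C)\sd D\big)[n]=\big((B[n]+C[n])\sd D[n]\big)[n].
\end{equation}
In particular, the map $(B,C,D)\mapsto(B+C)\sd D$ is continuous.

\section{Main results}

Leonetti \cite[Theorem 1.4]{Leonetti} showed that $\Sigma(\cZ_\alpha)$ is comeager for $\alpha<1/3$, and asked whether the same is true of $\Sigma(\cZ)$. Bienvenu and Leonetti settled this question in a weighted form. Given positive reals $(w_n)_{n\ge0}$, put
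$$
W_D(n):=\sum_{k\in D[n]}w_k \qquad\text{and}\qquad W(n):=W_{\N}(n)
$$
for $D\subseteq\N$ and $n\in\N$, and let
$$
\cZ_w:=\{D\subseteq\N: W_D(n)=o(W(n)) \text{ as } n\to\infty\}.
$$
Constant weights give $\cZ_w=\cZ$. The result to be reproved here is \cite[Theorem 2.2]{BL}.

\begin{thm}[Bienvenu--Leonetti]\label{thm:main}
If $w_0\ge w_1\ge\cdots>0$ and $\sum_n w_n=\infty$, then $\Sigma(\cZ_w)$ is comeager in $\Pn$.
\end{thm}

The proof in \cite{BL} first produces one random set which is far from all nontrivial sumsets at once. This takes a concentration estimate for the frequencies of all finite patterns, an argument excluding a finite summand, a second argument showing that infinite summands are sparse, and a count of sparse summands \cite[Lemmas 3.1 and 3.2]{BL}. Long blocks of the random set are then copied into a generic set, and weighted and unweighted densities are compared along these blocks \cite[Lemma 3.4]{BL}.

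However, meagerness can be checked on countably many pieces separately, and each piece may have its own test set. Accordingly, for each integer $q\ge2$, let
$$
\cR_q:=\{B+C: B,C\subseteq\N,\ |B[q]|\ge2,\ |C[q]|\ge2\}.
$$
Every nontrivial sumset lies in some $\cR_q$.

\begin{prop}\label{prop:test}
For each $q\ge2$ there are a set $X_q\subseteq q\N$ and a real $\delta_q>0$ such that, for all sufficiently large $n$,
$$
\forall S\in\cR_q,\qquad |(X_q\sd S)[n]|>\delta_q n.
$$
\end{prop}

The new point is to take the test set inside $q\N$. The sparsity of both summands then follows from a single inclusion, namely \eqref{eq:inclusion} below, which holds for \emph{every} subset of $q\N$ and for finite and infinite summands alike. Pattern frequencies, concentration inequalities, the case distinction, and the choice of blocks are no longer needed. What remains is one union bound and one summation by parts.

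The other ingredients come from earlier work, although no result is quoted in the proofs. The remark that two nearby sums cannot both lie in a progression of large difference is used, for finite progressions of growing difference, at the end of the proof of \cite[Theorem 1.4]{Leonetti}. The count of sparse triples is the one in the proof of \cite[Theorem 1.5]{Leonetti}; cf.\ also the proof of \cite[Theorem 3]{Bienvenu}. The idea of deriving the category statement from a random set is due to \cite{BL}, where compactness and summation by parts also appear (in Proposition 2.3(i) and Lemma 3.4, respectively).

\section{Proofs}

We need the standard estimate, valid for all $\varepsilon\in(0,1)$ and $n\in\N$,
\begin{equation}\label{eq:binomial}
\sum_{0\le i\le\varepsilon n}\binom ni
\le\sum_{i=0}^n\binom ni\varepsilon^{i-\varepsilon n}
=\frac{(1+\varepsilon)^n}{\varepsilon^{\varepsilon n}}
\le\Big(\frac e\varepsilon\Big)^{\varepsilon n}.
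\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Since $(e/\varepsilon)^{\varepsilon}\to1$ as $\varepsilon\to0^+$, we can fix $\varepsilon\in(0,1)$ with
$$
\rho:=(e/\varepsilon)^{3\varepsilon}\,2^{-1/q}<1.
$$
Set $\delta_q:=\varepsilon/3$.

\medskip

\emph{Choice of $X_q$.} Let $\cF_n$ be the family of all sets $((P+Q)\sd E)[n]$, where $P,Q,E\subseteq\{0,\ldots,n-1\}$ have at most $\varepsilon n$ elements each. By \eqref{eq:binomial}, we have $|\cF_n|\le(e/\varepsilon)^{3\varepsilon n}$. Form a random set $X\subseteq q\N$ by keeping each multiple of $q$ independently with probability $1/2$. There are at least $n/q$ multiples of $q$ in $[0,n)$, so
$$
\mathbb P(X[n]\in\cF_n)\le|\cF_n|\,2^{-n/q}\le\rho^n.
$$
Pick an integer $N\ge 2q/\delta_q$ with $\sum_{n\ge N}\rho^n<1$. By the union bound, there is a set $X_q\subseteq q\N$ such that
\begin{equation}\label{eq:avoid}
\forall n\ge N,\qquad X_q[n]\notin\cF_n.
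\end{equation}

\medskip

\emph{The error controls both summands.} Let $S=B+C$ with $|B[q]|,|C[q]|\ge2$, and put $D:=X_q\sd S$. Take $b<b'<q$ in $B$. For each $c\in C$, the elements $b+c$ and $b'+c$ of $S$ cannot both be multiples of $q$, so one of them lies in $S\setminus X_q\subseteq D$. In other words,
\begin{equation}\label{eq:inclusion}
C\subseteq(D-b)\cup(D-b').
\end{equation}
Hence $|C[n]|\le2|D[n+q]|\le2|D[n]|+2q$ for all $n$. By symmetry, $|B[n]|$ obeys the same bound.

If we had $|D[n]|\le\delta_qn$ for some $n\ge N$, then each of $B[n]$, $C[n]$, $D[n]$ would have at most $2\delta_qn+2q\le\varepsilon n$ elements. Since $X_q=(B+C)\sd D$, identity \eqref{eq:local} would give $X_q[n]\in\cF_n$, contrary to \eqref{eq:avoid}.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X_q$ and $\delta_q$ from Proposition \ref{prop:test}. For integers $q\ge2$ and $m\ge0$, let $\cK_{q,m}$ be the family of all sets $S\sd D$, where $S\in\cR_q$ and $D\subseteq\N$ satisfies
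\begin{equation}\label{eq:small}
\forall n\in\N,\qquad W_D(n)\le\tfrac12\delta_qW(n)+m.
\end{equation}
For any given $q$, each $D\in\cZ_w$ satisfies \eqref{eq:small} for some $m$. Thus the families $\cK_{q,m}$ cover $\Pn\setminus\Sigma(\cZ_w)$. Moreover, the conditions $|B[q]|,|C[q]|\ge2$ and \eqref{eq:small} define a closed set of triples $(B,C,D)$ in the compact space $\Pn^3$. Its image under the continuous map $(B,C,D)\mapsto(B+C)\sd D$ is $\cK_{q,m}$, which is therefore closed.

It remains to see that $\cK_{q,m}$ has empty interior, and for this it is enough that it contains no finite modification of $X_q$. So let $S\sd D$ be a finite modification of $X_q$, with $S\in\cR_q$. Then $D$ is a finite modification of $X_q\sd S$, and Proposition~\ref{prop:test} provides a constant $M$ such that $|D[k]|\ge\delta_qk-M$ for all $k\in\N$. As the weights are positive and nonincreasing, summing by parts we get
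\begin{align*}
W_D(n)&=|D[n]|\,w_n+\sum_{k=1}^n|D[k]|\,(w_{k-1}-w_k)\\
&\ge(\delta_qn-M)\,w_n+\sum_{k=1}^n(\delta_qk-M)(w_{k-1}-w_k)
=\delta_qW(n)-Mw_0
\end{align*}
for all $n$. Since $W(n)\to\infty$, the set $D$ violates \eqref{eq:small}, as required.
\end{proof}

\begin{rmk}
Hu and Yip \cite{HY} study the distance from polynomial sequences to \emph{finite unions} of nontrivial sumsets. The proof above also covers such unions: under the hypotheses of Theorem \ref{thm:main}, the sets which agree modulo $\cZ_w$ with a finite union of nontrivial sumsets form a meager family. To see this, replace $\cR_q$ by the family of all sets $S=\bigcup_{i=1}^q(B_i+C_i)$, repetitions being allowed, in which every summand has at least two elements below $q$. The argument for \eqref{eq:inclusion} only uses $B+C\subseteq S$, so it bounds each of the $2q$ summands. Both proofs then go through with $(2q+1)$-tuples in place of triples and with $\rho:=(e/\varepsilon)^{(2q+1)\varepsilon}2^{-1/q}$.
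\end{rmk}

\end{document}
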